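# The Jacobi identity is the only relation among oriented trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinha and Walter showed that the Harrison complex of a commutative dg algebra is a quotient of a graph bar construction built from oriented trees. We determine this construction completely. In characteristic zero, the operad of oriented trees is the coproduct of the Lie operad and a free operad. Consequently the Sinha–Walter quotient splits naturally, and the graph bar construction is itself the Harrison complex of an explicit square-zero extension. Its cohomology is an explicit Schur functor of Harrison cohomology. No finiteness or connectivity hypothesis is needed. We also compute the Koszul dual of the graph cooperad and prove that the operad of unoriented trees is free.

## 1. Introduction

The ground field $\Bbbk$ has characteristic zero unless stated otherwise. For a symmetric sequence $S$, write $S^\vee$ for its aritywise dual and $S(V)=\bigoplus_n S(n)\otimes_{\Sigma_n}V^{\otimes n}$. The products $\circ$ and $\otimes$ correspond to composition and tensor product of these functors. The sequence $I$ gives the identity functor, and $\mathrm{Sym}$ gives the unital symmetric algebra.

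### 1.1. Setting

Let $\mathrm{Gr}(n)$ be spanned by the trees on the vertex set $\{1,\dots,n\}$ with arbitrarily oriented edges. Contraction of subtrees makes $\mathrm{Gr}$ a cooperad [SW, §2]. A *graph coalgebra* will mean a conilpotent coalgebra over it.

The dual operad $\mathcal T=\mathrm{Gr}^\vee$ has the same basis. The composite $G\circ_vH$ replaces the vertex $v$ by $H$ and sums over all ways of reattaching the edges at $v$ to vertices of $H$. There is a morphism
$$\lambda:\mathrm{Lie}\to\mathcal T,\qquad [x_1,x_2]\mapsto(1\to2)-(2\to1).$$
Its transpose $\mathrm{Gr}\to\mathrm{Lie}^\vee$ is the configuration pairing of [SW].

Let $A$ be an augmented commutative dg algebra (cdga), graded cohomologically, with augmentation ideal $\bar A$. The suspension $s$ raises degree by one. The graph bar construction and the Harrison complex are
$$\mathcal G(A)=\mathrm{Gr}(s^{-1}\bar A),\qquad \mathcal E(A)=\mathrm{Lie}^\vee(s^{-1}\bar A).$$
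Their differentials combine $d_A$ with the operation that contracts an edge and multiplies the labels at its ends. The cobracket cuts an edge and antisymmetrizes. Both are dg Lie coalgebras, and $\lambda$ induces a surjection $q:\mathcal G(A)\to\mathcal E(A)$. Write $\mathcal A$ for the cobar construction from dg Lie coalgebras to cdgas.

Sinha and Walter also use an "anti-commutative" version of the structure maps of $\mathrm{Gr}$, obtained by antisymmetrizing the contraction maps. Our $\mathcal G(A)$, its cobracket and $q$ are theirs, and $\mathcal A\mathcal G(A)$ is their $\hat{\mathcal A}\mathcal G(A)$.

### 1.2. Previous results

The main results of [SW] concern 1-connected objects of finite type. They say that $\mathcal E$ factors through $\mathcal G$ by way of $q$, that $\mathcal G$ has a left adjoint $\hat{\mathcal A}$, and that the configuration pairing makes $\mathcal E$ dual to Quillen's Lie model. That paper leaves open what graph coalgebras are in explicit algebraic terms, and what the Koszul–Moore dual of the graph cooperad is. Later work, notably [GOSW], extends the theory of the quotient $\mathcal E$ to non-simply-connected spaces.

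On the operadic side, Aval, Giraudo, Karaboghossian and Tanasa [AGKT] embedded the operad of unoriented trees in the pre-Lie operad and computed generators in small arities. Markl and Remm [MR] observed that the Lie-admissible operad, which maps to $\mathcal T$, is the coproduct of $\mathrm{Lie}$ and the free operad on one commutative product.

The closest results valid in all arities concern the quotient of $\mathcal T$ spanned by *rooted* trees, which is the pre-Lie operad [CL]. It is free as a left Lie-module, by Foissy and Chapoton (see [Ch]), and as a right Lie-module (see [DF]). I know of no earlier presentation of $\mathcal T$, and no earlier computation of its bar homology or of $H\mathcal G(A)$ for general $A$.

### 1.3. New results

**Theorem A.** *There is a symmetric subsequence $X\subset\mathcal T$, concentrated in arities $\ge2$, such that $\lambda$ and the inclusion of $X$ induce an isomorphism of operads*
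$$\mathrm{Lie}\sqcup\mathrm{Free}(X)\xrightarrow{\ \cong\ }\mathcal T.$$
*Its dimensions are given by*
$$\sum_{n\ge2}\dim X(n)\frac{t^{n-1}}{(n-1)!}=e^{-t}-e^{\sqrt{1-4t}-1},$$
*so they are $1,1,7,81,1151,\dots$ for $n=2,3,4,5,6,\dots$. No such decomposition exists over a field of positive characteristic.*

Thus a graph coalgebra is exactly a Lie coalgebra $C$ with extra equivariant cooperations $X(n)\otimes C\to C^{\otimes n}$, subject to no condition except joint conilpotence.

Fix such an $X$, and define $\Phi$ by recursion on arity:
$$\Phi=I\oplus\mathrm{Lie}\circ\bigl(\mathrm{Sym}\otimes(X\circ\Phi)\bigr).\tag{1}$$
The next theorem strengthens the factorization theorem of [SW].

**Theorem B.** *Let $A$ be any $\mathbb Z$-graded augmented cdga. Put*
$$A^\sharp=A\oplus sX^\vee(\mathcal G(A)),$$
*where the second summand lies in the augmentation ideal and annihilates it. The following hold naturally in $A$.*

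1. *There is an isomorphism of dg Lie coalgebras $\mathcal G(A)\cong\mathcal E(A^\sharp)$, under which $q$ is induced by the projection $A^\sharp\to A$. In particular, $q$ has a natural section as a map of dg Lie coalgebras.*
2. *There is an isomorphism of complexes $\mathcal G(A)\cong\Phi^\vee(\mathcal E(A))$. Hence $H\mathcal G(A)\cong\Phi^\vee(H\mathcal E(A))$.*
3. *The counit $\mathcal A\mathcal G(A)\to A$ lifts to a quasi-isomorphism $\mathcal A\mathcal G(A)\to A^\sharp$.*
4. *The map $q$ is a quasi-isomorphism if and only if $\mathcal E(A)$ is acyclic. The same holds for the counit.*

Section 8 identifies the space modelled by $\mathcal G(A)$ and the Koszul dual of $\mathrm{Gr}$.

Both theorems rest on a vanishing result for trees with labelled edges. Let $E$ be a finite-dimensional vector space with an involution $e\mapsto\bar e$. Define $\mathcal T_E$ like $\mathcal T$, but label the oriented edges multilinearly by $E$, and identify reversing an edge with applying the involution to its label. Then $E=\Bbbk[\Sigma_2]$ gives $\mathcal T$. The trivial representation gives the operad $\mathcal T_+$ of unoriented trees.

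**Theorem C.** *For every $E$ and every $k\ge2$, the bar homology $H_k(B\mathcal T_E)$ is concentrated in arity $k+1$. Moreover, $\mathcal T_+$ is a free operad. Its spaces of generators have dimensions $1,0,1,5,36,\dots$ in arities $2,3,4,5,6,\dots$.*

To prove Theorem C, we differentiate the bar construction with respect to vertex labels and edge labels. This expresses its homology in two ways through a Lie algebra of binary trees (§3). Comparing the two gives a stability theorem (§4). The stable groups then vanish by a representation-theoretic argument (§5).

Several ingredients have known sources. Lemma 3.1 is a version of the Grossman–Larson construction [GL]. Lemma 3.2 is a linear form of the dissymmetry theorem for trees [BLL]. Derivatives of operads are used to study freeness in [DU], and right modules are used to prove PBW theorems in [DT]. Edge-insertion Lie algebras of binary trees appear, for example, in [Xi].

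## 2. Preliminaries

### 2.1. Bar constructions

Our operads satisfy $P(0)=0$ and $P(1)=\Bbbk$. For an ungraded operad $P$, the bar construction $BP$ is graded homologically by the number of factors from the augmentation ideal. We use the following standard facts [LV, Chapters 6 and 11].

**(F1)** The twisted composite $P\circ_\pi BP$ has homology $I$.

**(F2)** An ungraded operad $P$ has a minimal presentation with generators $H_1(BP)$, its indecomposables, and with relations indexed by $H_2(BP)$. These are the generators of degrees 0 and 1 of its minimal model.

**(F3)** Let $\tau:C\to P$ be a twisting morphism from a cooperad with $C(0)=0$ and $C(1)=\Bbbk$. Then $C\to BP$ is a quasi-isomorphism if and only if $\Omega C\to P$ is. In this case $\tau$ is called *Koszul*, and the counit $\Omega_\tau B_\tau K\to K$ is a quasi-isomorphism for every dg $P$-algebra $K$. The canonical twisting morphism from $\mathrm{Lie}^\vee$ to the shifted commutative operad is Koszul.

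The statement about the counit needs no boundedness assumption on $K$. Its proof uses the increasing filtration by the number of factors from $K$, which is exhaustive and bounded below.

### 2.2. Functors and their derivatives

Let $\Gamma_{n,r}=\Sigma_n\times(\Sigma_2\wr\Sigma_r)$. By a *functor* we mean a family $P$ of finite-dimensional $\Gamma_{n,r}$-modules $P[n,r]$. We identify it, by Schur–Weyl duality, with
$$P(V,E)=\bigoplus_{n,r}P[n,r]\otimes_{\Gamma_{n,r}}(V^{\otimes n}\otimes E^{\otimes r}).$$
We call $n$ the *weight*. Functors form a semisimple symmetric monoidal category. Evaluation is exact and symmetric monoidal, and this remains true when $V$ and $E$ are super vector spaces. In §§3–4, $V$ and $E$ are ordinary finite-dimensional spaces, and we omit them from the notation.

We use two derivatives:

- $\partial P$ is the part of $P(V\oplus\Bbbk{*},E)$ that is linear in the new variable $*$.
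- $\delta P$ is the part of $P(V,E\oplus\Bbbk[\Sigma_2])$ that is linear in the new summand.

Equivalently, with the restricted group actions,
$$(\partial P)[n,r]=P[n+1,r],\qquad(\delta P)[n,r]=P[n,r+1].\tag{2}$$
Both operations are exact, and they commute.

## 3. From the bar construction to binary trees

In §§3–4 complexes are graded homologically. Koszul signs are understood. Put
$$W=(B\mathcal T_E)(V),\qquad Y_k=H_k(W),\qquad R=(\mathcal T_E\circ_\pi B\mathcal T_E)(V).$$
Then $R=(\mathcal T_E(W),d)$ is a dg $\mathcal T_E$-algebra, spanned by trees whose vertices are decorated by $W$. Its differential is a derivation, and $dw$ equals $d_Ww$ plus trees with at least two vertices. By (F1), $H(R)=V$.

For a right $\mathcal T_E$-module $P$, the space $P(W)=P\circ_{\mathcal T_E}R$ is a complex. Its differential applies $d$ to one decoration at a time and inserts the result. This construction is exact in $P$. We need two instances.

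- $N$ is spanned by decorated trees with a distinguished vertex, the *root*. When a tree is inserted at the root, we sum over all choices of a new root in the inserted tree.
- $U$ is spanned by trees with one undecorated vertex $*$ and all other vertices decorated. It is an augmented dg associative algebra under $u\cdot u'=u\circ_*u'$.

Let $\mathfrak g=E\otimes N$. For $m=e\otimes a\in\mathfrak g$ and $b\in N$, define $m\triangleright b$ as follows. Add an edge labelled $e$ from the root of $a$ to a vertex of $b$, keep the root of $b$, and sum over all vertices of $b$. Also put $m\triangleright(e'\otimes b)=e'\otimes(m\triangleright b)$.

**Lemma 3.1.** *The bracket $[m,m']=m\triangleright m'-m'\triangleright m$ makes $\mathfrak g$ a dg Lie algebra and $N$ a dg $\mathfrak g$-module. The dg algebra $U$ is the enveloping algebra $\mathcal U(\mathfrak g)$.*

*Proof.* Grafting commutes with insertion, so it is a chain map. The expression
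$$m\triangleright(m'\triangleright b)-(m\triangleright m')\triangleright b$$
is the sum of all ways of attaching both $m$ and $m'$ directly to $b$. It is symmetric in $m$ and $m'$. This pre-Lie identity proves the first assertion.

A tree in $U$ is an unordered collection of branches at $*$, and each branch is an element of $\mathfrak g$. So $U=\mathrm{Sym}(\mathfrak g)$ as a graded space. For $m\in\mathfrak g$, the product $m\cdot u$ attaches $m$ to each vertex of $u$ in turn. Attaching it at $*$ gives the symmetric product, and the other terms leave the valence of $*$ unchanged.

In particular $m\cdot m'-m'\cdot m=[m,m']$, which gives a map $\mathcal U(\mathfrak g)\to U$. Filter the source by the PBW filtration and the target by the valence of $*$. The associated graded map is the identity of $\mathrm{Sym}(\mathfrak g)$. ∎

For a complex $P$, let $Q(P)$ be the quotient of $E\otimes P\otimes P$ in which the classes $\langle a,b\rangle_e$ of $e\otimes a\otimes b$ satisfy
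$$\langle a,b\rangle_e=-\langle b,a\rangle_{\bar e}.$$
Define $\Delta:N\to Q(N)$ as a sum over the edges at the root. Orient such an edge towards the root, let $e$ be its label, and cut it. The corresponding term is $\langle a,b\rangle_e$, where $a$ and $b$ are the source and target components, rooted at the ends of the cut edge.

**Lemma 3.2.** *There is an exact sequence of complexes*
$$0\to R\to N\xrightarrow{\Delta}Q(N)\to0,$$
*whose first map sums over all choices of root. For $m=e\otimes a$,*
$$\Delta(m\triangleright b)=\langle a,b\rangle_e+m\triangleright\Delta b,\tag{3}$$
*where $m$ acts on the two factors $N$ of $Q(N)$ by the Leibniz rule.*

*Proof.* Fix a tree $G$ on a finite vertex set. Identify a choice of root with the indicator 0-cochain of that vertex. Identify $\langle a,b\rangle_e$ with the tree obtained by joining the two roots by an edge labelled $e$, together with the indicator 1-cochain of that directed edge. Over $G$, the sequence becomes the augmented cellular cochain complex
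$$0\to\Bbbk\to C^0(G)\to C^1(G)\to0.$$
This is exact because $G$ is contractible.

Every summand $G'$ of $G\circ_vH$ has a collapse map $G'\to G$. In each of the three terms, insertion is given by pulling back cochains along these maps. So we have an exact sequence of right $\mathcal T_E$-modules, and hence of complexes after decoration by $W$.

For (3), an edge at the root of a term of $m\triangleright b$ is either the new edge or an edge of $b$. The first case gives $\langle a,b\rangle_e$, and the second gives $m\triangleright\Delta b$. ∎

Put
$$F=H(N),\qquad M=H(\mathfrak g)=E\otimes F.$$
The weight-one part of $F$ is $V$. Since $H(R)=V$ and $H(Q(N))=Q(F)$, the map $\Delta$ is an isomorphism from the part of $F$ of weight at least two onto $Q(F)$. Thus
$$F\cong V\oplus Q(F).\tag{4}$$
The weight-$n$ part of $Q(F)$ involves only smaller weights of $F$. By induction, **$F$ and $M$ are concentrated in homological degree zero**.

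For $m=e\otimes a\in M$ and $b\in F$, define $L_mb=\Delta^{-1}\langle a,b\rangle_e$. By (4), $F$ is the free algebra on $V$ for these binary operations, subject only to
$$L_{e\otimes a}b=-L_{\bar e\otimes b}a.\tag{5}$$
Formula (3) determines the action of $M$ on $F$:
$$m\triangleright x=L_mx\quad(x\in V),\qquad
m\triangleright L_{m'}c=L_mL_{m'}c+L_{m\triangleright m'}c+L_{m'}(m\triangleright c).\tag{6}$$
So for a monomial $f$, the element $m\triangleright f$ is the sum of all ways of replacing one subexpression $f'$ of $f$ by $L_mf'$. The subexpressions include the variables and $f$ itself.

Write $H_k(M;P)$ for Lie algebra homology, and $H_k(M)$ when $P=\Bbbk$.

**Proposition 3.3.** *For all $k\ge0$ there are isomorphisms of functors*
$$\partial Y_k\cong H_k(M),\qquad\delta Y_{k+1}\cong H_k(M;F\otimes F).$$

*Proof.* By Lemma 3.1 and PBW, $H(U)=\mathcal U(M)$, concentrated in degree zero. All our complexes are nonnegatively graded. Projection to $H_0$ therefore gives compatible quasi-isomorphisms $U\to\mathcal U(M)$ and $N\otimes N\to F\otimes F$.

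Both $\partial R$ and $\delta R$ are dg left $U$-modules, by insertion into the undecorated vertex.

An element of $\partial R$ is a sum of trees with exactly one decoration in $\partial W$. Hence $\partial R=U\otimes\partial W$ as a graded module. Filtering $\partial W$ by degree shows that this module is semifree. Its homology is $\partial V=\Bbbk$, so projection to weight zero makes it a resolution of $\Bbbk$. Since $\Bbbk\otimes_U\partial R=\partial W$ as a complex,
$$\partial Y_k=\mathrm{Tor}^U_k(\Bbbk,\Bbbk)=H_k(M).$$

In $\delta R$, the new edge label occurs either on an edge of the outer tree or inside a decoration. Terms of the first kind form a dg submodule $D$. Orient the special edge so that its label is $1\in\Bbbk[\Sigma_2]$, and cut it. This identifies $D$ with the complex $N\otimes N$. An element of $\mathfrak g$ acts by attaching to every vertex, so the action on $N\otimes N$ is the diagonal one.

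The quotient $\delta R/D=U\otimes\delta W$ is semifree, and $\Bbbk\otimes_U(\delta R/D)=\delta W$. Finally, $\delta R$ is acyclic, because $H(R)=V$ does not depend on $E$. Therefore
$$\delta Y_{k+1}=\mathrm{Tor}^U_{k+1}(\Bbbk,\delta R/D)\cong\mathrm{Tor}^U_k(\Bbbk,D)=H_k(M;F\otimes F).$$
All these identifications are natural in $V$ and $E$. ∎

## 4. Stability

The Lie algebra $M$ acts on $\partial F$ by $\triangleright$ and on $\partial M=E\otimes\partial F$ by the bracket.

**Lemma 4.1.** *The $\mathcal U(M)$-module $\partial F$ is free. There is an exact sequence of $M$-modules*
$$0\to\partial M\otimes F\xrightarrow{\beta}\partial F\to\Bbbk\to0,\qquad\beta(b\otimes f)=b\triangleright f.\tag{7}$$

*Proof.* Differentiating (4) gives $\partial F=\Bbbk{*}\oplus(M\otimes\partial F)$. Thus $\partial F=\bigoplus_{r\ge0}M^{\otimes r}$, where the word $[m_1|\cdots|m_r]$ of *length* $r$ stands for $L_{m_1}\cdots L_{m_r}{*}$. By (6),
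$$m\triangleright[m_1|\cdots|m_r]=\sum_{i=0}^r[m_1|\cdots|m_i|m|m_{i+1}|\cdots|m_r]+\sum_{i=1}^r[m_1|\cdots|m\triangleright m_i|\cdots|m_r].$$

Filter $\partial F$ increasingly by length, and give $\mathcal U(M)$ the PBW filtration. The associated graded module is the shuffle algebra on $M$, with $\mathrm{Sym}(M)$ acting by shuffle multiplication.

By Radford's theorem [Re, §6.1], the shuffle algebra in characteristic zero is the polynomial algebra on the Lyndon words in an ordered basis of $M$. These words include all the letters. So the shuffle algebra is free over $\mathrm{Sym}(M)$, with a basis homogeneous in length. Any lift of this basis is a $\mathcal U(M)$-basis of $\partial F$.

The map $\beta$ is equivariant, because
$$m\triangleright(b\triangleright f)=[m,b]\triangleright f+b\triangleright(m\triangleright f).$$
Let $b=e\otimes w$, with $w$ a word of length $r$, and let $f$ be a monomial. By (5), the term of $b\triangleright f$ that belongs to the subexpression $f'=f$ is $-[\bar e\otimes f\,|\,w]$. It has length $r+1$. In every other term $*$ lies deeper, so the length is greater.

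The leading-term map $e\otimes w\otimes f\mapsto-[\bar e\otimes f\,|\,w]$ is an isomorphism onto the span of the nonempty words. Length is bounded in each weight, so by triangularity $\beta$ is also an isomorphism onto this span. The quotient is the trivial module $\Bbbk$. ∎

**Lemma 4.2.** *For $k\ge2$ and $r\ge1$,*
$$\partial H_k(M;F^{\otimes r})\cong H_k(M;F^{\otimes(r-1)}).$$

*Proof.* Differentiate the Chevalley–Eilenberg complex $C_\bullet(M;F^{\otimes r})=\Lambda^\bullet M\otimes F^{\otimes r}$. The terms with $*$ in the coefficients form a subcomplex. This gives an exact sequence of complexes
$$0\to C_\bullet\bigl(M;\partial(F^{\otimes r})\bigr)\to\partial C_\bullet(M;F^{\otimes r})\to C_{\bullet-1}(M;\partial M\otimes F^{\otimes r})\to0.$$

The tensor product of a free $\mathcal U(M)$-module with any module is free. By Lemma 4.1, $\partial F\otimes F^{\otimes(r-1)}$ is free, and so is $\partial(F^{\otimes r})$, which is a sum of $r$ copies of it. Since $k\ge2$, the long exact sequence gives
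$$\partial H_k(M;F^{\otimes r})\cong H_{k-1}(M;\partial M\otimes F^{\otimes r}).$$
Now tensor (7) with $F^{\otimes(r-1)}$. The middle term is free, so the connecting map identifies $H_k(M;F^{\otimes(r-1)})$ with the same group. ∎

Every element of $M$ has equal degrees in $V$ and in $E$. So $H_k(M)$ is determined by the representations
$$J_{k,j}=H_k(M)[k+j,k+j],\qquad j\ge0.$$

**Proposition 4.3.** *For fixed $j$, the dimension of $J_{k,j}$ is the same for all $k\ge2$.*

*Proof.* Proposition 3.3 and two applications of Lemma 4.2 give, for $k\ge2$,
$$\partial\delta H_{k+1}(M)\cong\partial^2\delta Y_{k+1}\cong\partial^2H_k(M;F\otimes F)\cong\partial H_k(M;F)\cong H_k(M).$$
By (2), $J_{k+1,j}$ restricts to $J_{k,j}$. ∎

## 5. Vanishing

**Lemma 5.1.** *Let $V=\Bbbk x$ and $E=\Bbbk e$ be one-dimensional super vector spaces, each of either parity, with $\bar e=\pm e$. If $j\ge1$ and $k\ge j+2$, then $H_k(M)(V,E)$ vanishes in weight $k+j$.*

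*Proof.* Evaluation is exact and symmetric monoidal. So we are computing the homology of the Lie superalgebra $\mathfrak m=M(V,E)$. It is positively graded by weight and finite-dimensional in each weight. Its weight-one part is spanned by $\xi=e\otimes x$.

Let $C^{k,j}$ be the part of its Chevalley–Eilenberg cochain algebra of degree $k$ and weight $k+j$. The differential maps $C^{k,j}$ to $C^{k+1,j-1}$. We must show that the cohomology $H^{k,j}$ vanishes.

Let $t\in C^{1,0}$ be the cocycle dual to $\xi$. All other generators of the cochain algebra have weight at least two. So a monomial in $C^{k,j}$ has at most $j$ factors other than $t$. There are three cases.

*Case 1: $\xi$ is even.* Then $t^2=0$, so $C^{k,j}=0$ for $k\ge j+2$.

*Case 2: $\xi$ is odd and $[\xi,\xi]=0$.* We have $[\xi,\xi]=2\,\xi\triangleright\xi=\pm2\,e\otimes L_\xi x$, and $L_\xi x$ spans the weight-two part of $F(V,E)$. That part is therefore zero. By (4) and induction on weight, $F(V,E)=V$. Hence $\mathfrak m=\Bbbk\xi$, and $C^{k,j}=0$ for $j\ge1$.

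*Case 3: $\xi$ is odd and $[\xi,\xi]\ne0$.* Now $t$ is a polynomial generator. Multiplication by $t$ is a bijection $C^{a,b}\to C^{a+1,b}$ whenever $a\ge b$. For $k\ge j+2$, this applies to all three terms of
$$C^{k-1,j+1}\to C^{k,j}\to C^{k+1,j-1}.$$
Therefore multiplication by $t^2$ is an isomorphism $H^{k,j}\to H^{k+2,j}$. But $[\xi,\xi]\neq0$ means that $d:C^{1,1}\to C^{2,0}=\Bbbk t^2$ is onto. So $t^2$ is a coboundary and acts by zero on cohomology. Hence $H^{k,j}=0$. ∎

**Proposition 5.2.** *For $k\ge2$ and $j\ge1$, we have $J_{k,j}=0$.*

*Proof.* Fix $j$, and let $d$ be the common dimension in Proposition 4.3. Choose $k\ge j+2$ so large that $n=k+j$ satisfies $n\ge5$ and $n-1>d$.

For $n\ge5$, every irreducible representation of $\Sigma_n$ other than the trivial and sign representations has dimension at least $n-1$. Hence the alternating subgroups of both copies of $\Sigma_n$ in $\Gamma_{n,n}$ act trivially on $J_{k,j}$.

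Their normal closure acts trivially too. It contains the commutator of a coordinate flip in $\Sigma_2^n$ with a 3-cycle, and hence all products of an even number of flips. So the action factors through the quotient $(\mathbb Z/2)^3$ that records the signs of the two permutations and the parity of the number of flips.

Thus $J_{k,j}$ is a sum of characters of this quotient. Its eight characters are exactly the representations $V^{\otimes n}\otimes E^{\otimes n}$ for the eight choices in Lemma 5.1. That lemma says that none of them occurs. Therefore $d=0$. ∎

For $k\ge2$, it follows that $\partial Y_k\cong H_k(M)$ is concentrated in weight $k$. By (2), $Y_k$ is concentrated in weight $k+1$. This proves the first assertion of Theorem C.

## 6. Presentations

We now finish the proofs of Theorems A and C. By (F2) and §5, a minimal presentation of $\mathcal T_E$ has relations only in arity three. By minimality, these relations involve only composites of two binary generators. It remains to find them.

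### 6.1. Unoriented trees

Let $P_i\in\mathcal T_+(3)$ be the path with middle vertex $i$. The three composites of two edges are $P_1+P_2$, $P_1+P_3$ and $P_2+P_3$. They are linearly independent. So there are no relations, and $\mathcal T_+$ is free.

### 6.2. Oriented trees

Write $ab$ for the operation $a\to b$. Then
$$(ab)c=(a\to b\to c)+(b\leftarrow a\to c),\qquad a(bc)=(a\to b\to c)+(a\to c\leftarrow b).$$
Consider a combination $\sum\bigl(u_{abc}\,(ab)c-v_{abc}\,a(bc)\bigr)$ over the orderings of $\{1,2,3\}$. It vanishes exactly when
$$u_{abc}=v_{abc},\qquad u_{abc}=-u_{acb},\qquad v_{abc}=-v_{bac}.$$
So the only relation, up to a scalar, is the alternating sum of the associators. This is the Jacobi identity for $ab-ba$.

Let $X(2)$ be spanned by $\sigma=(1\to2)+(2\to1)$. For $n\ge3$, let $X(n)$ be the space of generators of arity $n$ in the minimal presentation. The presentation then reads $\mathcal T=\mathrm{Lie}\sqcup\mathrm{Free}(X)$.

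### 6.3. Dimensions

A coproduct $P\sqcup\mathrm{Free}(X)$ is the direct sum, over operadic trees, of labellings of the vertices by $X$ or by the augmentation ideal $\bar P$, with no two $\bar P$-vertices adjacent. Decomposing such trees at the root shows that composition is an isomorphism
$$\mathrm{Lie}\circ(I\oplus X\circ\mathcal T)\xrightarrow{\ \cong\ }\mathcal T.\tag{8}$$

Let $g$, $g_+$ and $f_X$ be the exponential generating series of $\mathcal T$, $\mathcal T_+$ and $X$. Let $\rho=xe^\rho$ be the series of rooted trees. The classical identities $g_+=\rho-\rho^2/2$ and $g_+'=e^\rho$ give, for the compositional inverse,
$$(g_+^{-1})'(t)=e^{\sqrt{1-2t}-1}.$$
The generators of the free operad $\mathcal T_+$ have series $t-g_+^{-1}(t)$. This gives the numbers in Theorem C.

Orienting the edges gives $g(x)=g_+(2x)/2$. By (8), $g=-\log(1-x-f_X(g))$. Hence $f_X(t)=1-e^{-t}-g^{-1}(t)$, and differentiating gives the formula in Theorem A.

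### 6.4. Positive characteristic

In characteristic 2, the module $\mathcal T(2)=\Bbbk[\Sigma_2]$ is indecomposable, so $\mathrm{Lie}(2)$ is not a direct summand.

In odd characteristic $p$, a decomposition as in Theorem A would force $X(2)=\Bbbk\sigma$. The free operad on the commutative operation $\sigma$ would then embed in $\mathcal T$.

A maximal chain of partitions of $\{1,\dots,n\}$ merges two blocks at each step, and so defines a monomial in $\sigma$. Let $c_n$ be the sum of these monomials over all maximal chains. It is nonzero in the free operad, because a left comb arises from exactly one chain.

A term in the image of $c_n$ in $\mathcal T$ consists of a chain and, for each merge, an oriented edge between the two merged blocks. Such data are the same as an oriented tree with a total order on its edges. So the image is $(n-1)!$ times the sum of all oriented trees. It vanishes for $n=p+1$, a contradiction.

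This completes the proofs of Theorems A and C. ∎

## 7. Proof of Theorem B

Let $P$ be a right Lie-module that is finite-dimensional in each arity. Let $P\langle A\rangle$ be the usual twisted complex $P^\vee(s^{-1}\bar A)$. Its differential is the sum of the internal differential and a second term, which applies the transpose of the right action of the bracket and then multiplies the two labels involved. By definition,
$$\mathrm{Lie}\langle A\rangle=\mathcal E(A),\qquad\mathcal T\langle A\rangle=\mathcal G(A).$$

This construction is contravariant and additive in $P$. It preserves tensor products and their symmetries, because the right action on a tensor product acts on one factor at a time. In characteristic zero it therefore commutes with Schur functors:
$$(S\circ P)\langle A\rangle\cong S^\vee(P\langle A\rangle)\tag{9}$$
whenever $P(0)=0$ and $S$ is finite-dimensional in each arity. We dualize only symmetric sequences, so no hypothesis on $A$ is needed.

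**Part 1.** Put $Z=X^\vee(\mathcal G(A))$. Composition $X\circ\mathcal T\to\mathcal T$ is a map of right Lie-modules. By (9), it induces a chain map $\pi_X:\mathcal G(A)\to Z$. Let $\pi_1:\mathcal G(A)\to s^{-1}\bar A$ be the projection onto one-vertex trees.

The pair $(\pi_1,\pi_X)$ extends uniquely to a map of conilpotent graded Lie coalgebras
$$\theta:\mathcal G(A)\to\mathrm{Lie}^\vee(s^{-1}\bar A\oplus Z)=\mathcal E(A^\sharp).$$
This map is the transpose of (8), evaluated on $s^{-1}\bar A$. So it is bijective.

Let $\mathrm{pr}:A^\sharp\to A$ be the projection. Then $\mathcal E(\mathrm{pr})\theta=q$, since both are coalgebra maps whose projection to the cogenerators is $\pi_1$.

The difference $d\theta-\theta d$ is a coderivation along $\theta$, so it vanishes if its projection to the cogenerators does. Its component in $s^{-1}\bar A$ vanishes because $q$ and $\mathcal E(\mathrm{pr})$ are chain maps. Products in the augmentation ideal of $A^\sharp$ have no component in $sZ$, so its component in $Z$ is $d\pi_X-\pi_Xd=0$.

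Thus $\theta$ is an isomorphism of dg Lie coalgebras. The inclusion $A\to A^\sharp$ gives the section of $q$.

**Part 2.** Lazard elimination [Re, Chapter 0] states that
$$\mathrm{Lie}(V_1\oplus V_2)=\mathrm{Lie}(V_1)\oplus\mathrm{Lie}\bigl(\mathcal U(\mathrm{Lie}(V_1))\otimes V_2\bigr),$$
where the enveloping algebra acts on $V_2$ by iterated brackets. For a right Lie-module $P$ with $P(0)=0$, put
$$\Psi(P)=\mathrm{Lie}\oplus\mathrm{Lie}\circ\bigl((\mathrm{Sym}\circ\mathrm{Lie})\otimes(X\circ P)\bigr).$$
Applying elimination and PBW to (8) gives an isomorphism $\Psi(\mathcal T)\to\mathcal T$. It is $\lambda$ on the first summand. On the second it is the Lie algebra map extending
$$l_1\cdots l_r\otimes z\longmapsto\frac1{r!}\sum_{\gamma\in\Sigma_r}[\lambda l_{\gamma(1)},[\dots,[\lambda l_{\gamma(r)},z]\dots]].$$
These formulas use only right-module maps and left compositions. So $\Psi(\mathcal T)\cong\mathcal T$ as right Lie-modules. By (1), we also have $\Psi(\Phi\circ\mathrm{Lie})\cong\Phi\circ\mathrm{Lie}$.

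Since $X$ starts in arity two, the truncation of the module $\Psi(P)$ to arities $\le n$ depends only on the truncation of $P$ to arities $\le n-1$. Starting with the identity in arity one and applying $\Psi$ repeatedly gives compatible isomorphisms of all the truncations. Hence
$$\mathcal T\cong\Phi\circ\mathrm{Lie}$$
as right Lie-modules, with $\lambda$ corresponding to the summand $I\subset\Phi$. Now apply (9). The statement on cohomology follows because Schur functors commute with cohomology in characteristic zero.

**Part 3.** By Part 1 and (F3), the map
$$\mathcal A\mathcal G(A)\cong\mathcal A\mathcal E(A^\sharp)\to A^\sharp$$
is a quasi-isomorphism. Its composite with $\mathrm{pr}$ is the algebra map determined by $\pi_1$, which is the counit.

**Part 4.** Put $H=H\mathcal E(A)$. On cohomology, $q$ is the projection $\Phi^\vee(H)\to H$. Its kernel contains a copy of $X^\vee(H)$, by (1). The counit is surjective on cohomology with kernel $sX^\vee(\Phi^\vee(H))$. Both kernels vanish if $H=0$. It remains to show that $X^\vee$ is nonzero on every nonzero graded space.

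The representation $X(2)$ is trivial, which handles spaces containing a nonzero even element. For odd elements, it suffices to show that $X(4)$ contains the sign representation.

Consider the free $\mathcal T_+$-algebra on one odd generator. The trees with two or three vertices vanish, since each has an odd automorphism. So all composites of arity four vanish on this generator. The path with four vertices does not vanish, since its reflection is an even permutation. Hence the indecomposables of $\mathcal T_+(4)$ contain the sign representation.

Finally, $\mathcal T_+$ is a retract of $\mathcal T$, because the trivial representation is a retract of $\Bbbk[\Sigma_2]$. So $X(4)$ contains the sign representation too. ∎

## 8. Two consequences

### 8.1. The space modelled by the graph bar construction

**Corollary 8.1.** *Let $\Bbbk=\mathbb Q$, and let $A$ be a 1-connected cdga model of finite type for a simply connected space $Y$. Then $\mathcal A\mathcal G(A)$ is a model of*
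$$Y\vee\bigvee_\alpha S^{|\alpha|+1},$$
*where $\alpha$ runs through a homogeneous basis of $(X\circ\Phi)\bigl(\pi_*(\Omega Y)\otimes\mathbb Q\bigr)$.*

*Proof.* The complex $Z=X^\vee(\mathcal G(A))$ has finite type and lies in degrees $\ge2$. Choosing cocycle representatives gives a quasi-isomorphism
$$A\times_{\mathbb Q}(\mathbb Q\oplus sH(Z))\to A^\sharp.$$
A cdga with zero differential and trivial products models a wedge of spheres, and the fibre product over $\mathbb Q$ models the wedge sum [FHT]. By Quillen's theorem, $H\mathcal E(A)$ is dual to $\pi_*(\Omega Y)\otimes\mathbb Q$; see [SW, Appendix A]. Parts 2 and 3 of Theorem B finish the proof. ∎

For example, when $Y=S^3$ the wedge begins $S^3\vee S^5\vee S^7\vee S^7\vee\cdots$.

### 8.2. The Koszul dual of the graph cooperad

Let $\mathcal C$ be the shifted commutative operad, whose algebras are the complexes $s^{-1}\bar A$. Define the operad
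$$\mathcal K=\mathcal C\oplus sX^\vee,$$
in which a composite of two non-identity operations is zero if either lies in $sX^\vee$. Let $\tau:\mathrm{Gr}\to\mathcal K$ have as components the canonical twisting morphism $\mathrm{Gr}\to\mathrm{Lie}^\vee\to\mathcal C$ and the suspended restriction $\mathrm{Gr}\to sX^\vee$.

**Corollary 8.2.** *The map $\tau$ is a Koszul twisting morphism, so $\Omega\,\mathrm{Gr}\to\mathcal K$ is a quasi-isomorphism.*

*Call a map of dg graph coalgebras a weak equivalence if $\Omega_\tau$ sends it to a quasi-isomorphism. Then $\Omega_\tau$ and $B_\tau$ induce inverse equivalences between the homotopy categories of dg graph coalgebras and of dg $\mathcal K$-algebras. The functor $\mathcal G$ corresponds to letting the operations $sX^\vee$ act by zero. In particular, it has a left inverse on homotopy categories.*

*Proof.* The definition of $\mathcal K$ gives $\Omega(\mathcal K^\vee)=\Omega(\mathcal C^\vee)\sqcup\mathrm{Free}(X)$. The transpose of $\tau$ corresponds to the morphism
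$$\Omega(\mathcal C^\vee)\sqcup\mathrm{Free}(X)\to\mathrm{Lie}\sqcup\mathrm{Free}(X)=\mathcal T.$$
Since $\Omega(\mathcal C^\vee)\to\mathrm{Lie}$ is a quasi-isomorphism, so is this morphism, by the description of coproducts in §6.3 and the Künneth formula. Dually, $\mathrm{Gr}\to B\mathcal K$ is a quasi-isomorphism.

By (F3), $\tau$ is Koszul and every counit $\Omega_\tau B_\tau K\to K$ is a quasi-isomorphism. It follows that $B_\tau$ sends quasi-isomorphisms to weak equivalences. The triangle identity shows that every unit is a weak equivalence. So the two functors induce inverse equivalences of the localized categories.

Finally, $\mathcal G(A)=B_\tau(s^{-1}\bar A)$ when $\mathcal K$ acts through the projection $\mathcal K\to\mathcal C$. Applying $\Omega_\tau$ and restricting along $\mathcal C\subset\mathcal K$ gives the left inverse. ∎
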